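\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=2.2cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dii}{div}
\DeclareMathOperator{\id}{Id}
\newcommand{\dv}{\,\mathrm{dvol}_g}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Bn}{\mathbf{n}}
\newcommand{\Bs}{\mathbf{s}}
\newcommand{\Bc}{\mathbf{c}}
\newcommand{\Bz}{\mathbf{z}}
\newcommand{\Cut}{\mathscr{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
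\newcommand{\ra}{\rangle}

\begin{document}

\title[A short proof of Hardy inequalities for submanifolds]{A short proof of sharp Hardy inequalities for the distance from a submanifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the general Hardy inequality of Cui, Krist\'aly and Zhao for the distance from a submanifold, and of its sharp versions under curvature bounds. One pointwise convexity formula and two truncations yield the inequality on all three of their function spaces, together with the non-existence of extremal functions. Curvature enters only through the monotonicity of a function of one variable, and one local family of test functions gives sharpness without any compactness assumption. We also show that their statement for upper curvature bounds needs a hypothesis on the cut locus, and we prove it in corrected form.
\end{abstract}
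\maketitle
\tableofcontents

\section{Introduction}

Since the note of Hardy \cite{Hardy}, much work has gone into inequalities of the form
\[
\int_\Omega V|\nabla u|^p\geq C\int_\Omega W|u|^p,\qquad p>1,
\]
with singular potentials $V$ and $W$. Singularities along submanifolds of $\mathbb R^m$ were treated by Barbatis, Filippas and Tertikas \cite{BFT}, and the role of mean convexity was clarified by Lewis, Li and Li \cite{LLL} and Psaradakis \cite{Ps}. The Riemannian theory goes back to Carron \cite{Ca}. General methods are due to D'Ambrosio and Dipierro \cite{DD} and to Kaj\'ant\'o, Krist\'aly, Peter and Zhao \cite{KKPZ}, while Chen, Leung and Zhao \cite{CLZ} obtained sharp inequalities for submanifolds under nonnegative curvature.

Let $(M,g)$ be a connected complete Riemannian manifold of dimension $m\geq2$. Let $\Sigma\neq\emptyset$ be a smooth $n$-dimensional submanifold without boundary, closed as a subset of $M$, of codimension $k:=m-n\geq1$, and put $r:=d(\Sigma,\cdot)$. Throughout, $\Omega\subset M$ is a domain such that
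\[
\Sigma=\partial\Omega\ \text{ if }k=1,\qquad \Sigma\cap\Omega\neq\emptyset\ \text{ if }k\geq2.
\]
We write $\Omega_\Sigma:=\Omega\setminus\Sigma$ and $C_0^\infty(\Omega,\Sigma):=\{u\in C_0^\infty(\Omega):u|_\Sigma=0\}$.

The main general result of Cui, Krist\'aly and Zhao \cite[Theorem 3.1]{CKZ} is the inequality
\begin{equation}\label{general}
\int_\Omega|\nabla u|^p\,\frac{\phi(r)^{p-1}|\psi'(r)|}{|\nabla\log\psi(r)|^p}\dv\geq p^{-p}\int_\Omega|u|^p\phi(r)^{p-1}|\psi'(r)|\dv,\qquad u\in C_0^\infty(\Omega_\Sigma),
\end{equation}
for pairs $(\phi,\psi)$ subject to a weak divergence condition. They extend it to $C_0^\infty(\Omega)$ and $C_0^\infty(\Omega,\Sigma)$ under further assumptions. Their principal application \cite[Theorems 5.1 and 6.1]{CKZ} is the sharp inequality
\begin{equation}\label{curved}
\int_\Omega|\nabla u|^p\,\frac{\Bc(r)^{1-p}\,\Bs(r)^{p+\beta}}{\Bz(r)^n}\dv\geq\left|\frac{\beta+k}{p}\right|^p\int_\Omega|u|^p\,\frac{\Bc(r)\,\Bs(r)^{\beta}}{\Bz(r)^n}\dv.
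\end{equation}
Here $\Lambda$ and $K$ bound the curvatures of $M$ and $\Sigma$, respectively, and
\begin{equation}\label{scz}
\Bs''+\Lambda\Bs=0,\quad \Bs(0)=0,\quad \Bs'(0)=1,\qquad \Bc:=\Bs',\qquad \Bz:=\Bc-K\Bs.
\end{equation}
The purpose of this note is to prove these results by a shorter route. The only geometric facts taken for granted are the basic properties of Fermi coordinates and the Bonnet--Myers theorem.

In \S\ref{sec-prelim} we derive the Laplacian comparisons for $r$ by differentiating two Wronskian-type expressions. We work directly with the pair $(\Lambda,K)$ that appears in the weights. This dispenses with the index form, the umbilical model submanifolds, the Lagrange multipliers and the monotonicity in $(\Lambda,K)$ used in \cite[\S2 and Appendix A]{CKZ}.

In \S\ref{sec-general} we prove \eqref{general} by testing the divergence condition once, with $\psi(r)|u|^p$. On $C_0^\infty(\Omega_\Sigma)$ alone this only condenses known arguments. The gain is that the same formula also settles the equality case and the two larger spaces, under weaker assumptions than in \cite{CKZ}. In particular, the truncation $(|u|-\e)_+$ replaces the weighted Sobolev spaces and the capacity theory of \cite[Appendix B]{CKZ}.

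In \S\ref{sec-appl} we prove \eqref{curved}, its sharpness and the non-existence of extremal functions, for upper and lower curvature bounds at once. For lower bounds we obtain all of \cite[Theorem 6.1]{CKZ}, with fewer hypotheses. For upper bounds, \cite[Theorem 5.1]{CKZ} is false in the generality stated there, see Example \ref{counter}. We prove it for functions vanishing on the cut locus of $\Sigma$, which is no restriction when $\Omega$ avoids the cut locus. The abstract sharpness criteria and the logarithmic weights of \cite{CKZ} are not revisited.

The individual tools are not new. The convexity formula is a form of the Picone identity of Allegretto and Huang \cite{AH}; close relatives are \cite[Theorem 3.1]{KKPZ} and \cite[Proposition 3.2]{CKZ}. The truncation is the textbook one, see Brezis \cite[Theorem 9.17]{Br}. The comparison estimates belong to the theory of Warner \cite{Wa}, Heintze and Karcher \cite{HK} and Kasue \cite{Ka}, and the use of the Riccati equation follows Eschenburg \cite{Es}. Integration along normal segments up to the cut locus is used for Euclidean boundary distances by Flynn, Lam and Lu \cite{FLL}. The choice of $(\phi,\psi)$ leading to \eqref{curved} is that of \cite{CKZ}.

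\section{Preliminaries}\label{sec-prelim}

\subsection{Fermi coordinates}
Let $\mathcal VS\Sigma$ be the unit normal bundle, with its natural measure $\mathrm d\Bn$. For $\Bn\in\mathcal VS\Sigma$, let $\gamma_\Bn$ be the geodesic with initial velocity $\Bn$, and set $c_{\mathcal V}(\Bn):=\sup\{t>0:r(\gamma_\Bn(t))=t\}$. The \emph{cut locus} $\Cut$ consists of the points $\gamma_\Bn(c_{\mathcal V}(\Bn))$ with $c_{\mathcal V}(\Bn)<\infty$.

We identify the tangent spaces along $\gamma_\Bn$ by parallel transport. Write $\Bn^\perp=\mathcal T\oplus\mathcal N$, where $\mathcal T$ is the tangent space of $\Sigma$ and $\mathcal N$ is its orthogonal complement in $\Bn^\perp$, of dimension $k-1$. Let $P$ be the orthogonal projection onto $\mathcal N$. Let $\mathfrak A=\mathfrak A^\Bn$ be the Weingarten map $X\mapsto-(\nabla_X\Bn)^\top$ on $\mathcal T$, extended by zero on $\mathcal N$. With $\mathcal R(t):=R(\cdot,\gamma_\Bn')\gamma_\Bn'$, define the endomorphism $\mathcal A(t)=\mathcal A(t,\Bn)$ of $\Bn^\perp$ by
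\[
\mathcal A''+\mathcal R\mathcal A=0,\qquad \mathcal A(0)=\id-P,\qquad \mathcal A'(0)=P-\mathfrak A.
\]

The following facts are standard, see Chavel \cite[Sections 3.6 and 7.3]{Cha}. The function $c_{\mathcal V}$ is continuous with values in $(0,\infty]$, and $\Cut$ is a closed null set disjoint from $\Sigma$. The map $(t,\Bn)\mapsto\gamma_\Bn(t)$ is a diffeomorphism from $\{0<t<c_{\mathcal V}(\Bn)\}$ onto $M\setminus(\Sigma\cup\Cut)$, and in these coordinates
\[
r=t,\qquad \nabla r=\gamma'_\Bn(t),\qquad \det\mathcal A>0,\qquad \mathrm{dvol}_g=\det\mathcal A\dd t\dd\Bn.
\]
The operator $S:=\mathcal A'\mathcal A^{-1}$ is the Hessian of $r$ on $\Bn^\perp$. Hence it is symmetric, and
\[
S'+S^2+\mathcal R=0,\qquad \Delta r=\tr S=(\log\det\mathcal A)'.
\]

Near $t=0$ we can factor $\mathcal A=\mathcal B\,(\id-P+tP)$, where $\mathcal B$ is smooth and $\mathcal B=\id-t\mathfrak A+O(t^2)$. Then $S=\mathcal B'\mathcal B^{-1}+t^{-1}\mathcal BP\mathcal B^{-1}$. Since $\mathfrak AP=P\mathfrak A=0$, it follows that, locally uniformly in $\Bn$,
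\begin{equation}\label{initial}
S=t^{-1}P-\mathfrak A+O(t),\qquad \det\mathcal A=t^{k-1}(1+O(t))\qquad\text{as }t\to0^+.
\end{equation}

\subsection{Laplacian comparison}\label{sec-comp}
Fix $\Lambda,K\in\mathbb R$, and let $\Bs,\Bc,\Bz$ be given by \eqref{scz}. Fix $D\in(0,\infty]$ such that $\Bc>0$ and $\Bz>0$ on $[0,D)$; then $\Bs$ is positive and increasing on $(0,D)$. Put $\ell(\Bn):=\min\{c_{\mathcal V}(\Bn),D\}$ and
\[
h(t)=h(t,\Bn):=\frac{\det\mathcal A(t,\Bn)}{\Bz(t)^n\,\Bs(t)^{k-1}},\qquad 0<t<\ell(\Bn).
\]
By \eqref{initial}, $h\to1$ as $t\to0^+$, locally uniformly in $\Bn$.

\begin{lemma}\label{comparison}
Let $\Bn\in\mathcal VS\Sigma$.
\begin{enumerate}[\rm(i)]
\item If $\sec_M\leq\Lambda$ and all eigenvalues of $\mathfrak A^\Bn|_{\mathcal T}$ are at most $K$, then $h'\geq0$.
\item If $\tr\mathfrak A^\Bn\geq nK$ and $\sec_M\geq\Lambda$, then $h'\leq0$. When $n\in\{0,m-1\}$, the bound $\sec_M\geq\Lambda$ may be replaced by $\Ric_M\geq(m-1)\Lambda$.
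\end{enumerate}
\end{lemma}

\begin{proof}
We have to determine the sign of $(\log h)'=\tr S-n\Bz'/\Bz-(k-1)\Bs'/\Bs$. Let $y$ stand for $\Bs$ or $\Bz$, so that $y''=-\Lambda y$.

(i) Let $J=\mathcal AE$ with $0\neq E\in\Bn^\perp$. On $(0,\ell(\Bn))$ we have $J\neq0$, and the Cauchy--Schwarz inequality gives $|J|''\geq\la J'',J\ra/|J|\geq-\Lambda|J|$. Hence $y|J|'-y'|J|$ is nondecreasing. If $E\in\mathcal N$, its limit at $0$ is $y(0)|E|\geq0$. If $E\notin\mathcal N$ and $y=\Bz$, the limit is $K|J(0)|-\la\mathfrak AJ(0),J(0)\ra/|J(0)|\geq0$. Since $|J|'/|J|=\la SJ,J\ra/|J|^2$, the quadratic form of $S(t)$ is at least $\Bz'/\Bz$ on all unit vectors, and at least $\Bs'/\Bs$ on the unit vectors of the $(k-1)$-dimensional subspace $\mathcal A(t)\mathcal N$. Now compute the trace in an orthonormal basis extending one of this subspace.

(ii) For a constant unit vector $E\in\Bn^\perp$, the Riccati equation gives
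\[
\big(y^2\la SE,E\ra-yy'\big)'=y^2\big(\Lambda-\la\mathcal RE,E\ra\big)-|ySE-y'E|^2.
\]
Sum this over an orthonormal basis of $\mathcal T$ with $y=\Bz$, and separately over one of $\mathcal N$ with $y=\Bs$. Both sums are nonpositive; if one of the two spaces is trivial, this uses only the Ricci bound. By \eqref{initial}, the sums being differentiated tend to $nK-\tr\mathfrak A\leq0$ and to $0$, respectively, as $t\to0^+$. Thus the partial traces of $S$ over $\mathcal T$ and $\mathcal N$ are at most $n\Bz'/\Bz$ and $(k-1)\Bs'/\Bs$.
\end{proof}

\subsection{Weak divergence}
A locally integrable vector field $X$ on an open set $U$ satisfies $\dii X\geq0$ \emph{weakly} if
\begin{equation}\label{weak}
\int_U\la\nabla f,X\ra\dv\leq0\qquad\text{for all }0\leq f\in C_0^\infty(U).
\end{equation}
Then \eqref{weak} also holds for every Lipschitz $f\geq0$ with compact support in $U$. Indeed, a partition of unity and mollification give smooth $f_j\geq0$, supported in a fixed compact subset of $U$, such that $\nabla f_j\to\nabla f$ boundedly and a.e. Below we write $\partial_rf:=\la\nabla f,\nabla r\ra$.

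\section{A general Hardy inequality}\label{sec-general}

\subsection{The inequality and its equality case}

\begin{assumption}\label{ass}
Let $p>1$ and let $U\subset M$ be open. Let $\phi,\psi$ be nonnegative $C^1$-functions on a subinterval of $(0,\infty)$ containing $r(U\setminus\Sigma)$, with $\psi$ monotone. Put $w:=\phi(r)^{p-1}$, and let $\sigma=1$ if $\psi$ is nondecreasing and $\sigma=-1$ otherwise. We require that
\begin{enumerate}[\rm(a)]
\item $\phi(r)\psi(r)\psi'(r)\neq0$ a.e.\ in $U$;
\item $w\in L^1_{\rm loc}(U)$ and $\dii(\sigma w\nabla r)\geq0$ weakly in $U$;
\item $\psi(0^+)<\infty$ if $U\cap\Sigma\neq\emptyset$.
\end{enumerate}
\end{assumption}

Since $|\nabla r|=1$ a.e., the weights in \eqref{general} are
\[
V:=w\,\psi(r)^p|\psi'(r)|^{1-p},\qquad W:=w\,|\psi'(r)|.
\]
By an \emph{extremal function} we mean a nonzero function for which the two sides of the inequality are finite and equal.

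\begin{theorem}\label{main}
Under Assumption \ref{ass}, every compactly supported Lipschitz function $u$ on $M$ that vanishes on $M\setminus U$ satisfies
\[
\int_UV|\nabla u|^p\dv\geq p^{-p}\int_UW|u|^p\dv.
\]
If $u$ is extremal, then $f:=\psi(r)|u|^p$ is locally constant on $U\setminus\Sigma$.
\end{theorem}

\begin{proof}
By strict convexity, $|A|^p-|B|^p-p|B|^{p-2}\la B,A-B\ra\geq0$, with equality only for $A=B$. Take $A=p\psi(r)\nabla u/\psi'(r)$ and $B=-u\nabla r$, and multiply by $W$. This gives, a.e.\ in $U$,
\begin{equation}\label{picone}
\mathcal E(u):=p^pV|\nabla u|^p-W|u|^p+p\,\sigma w\,\partial_rf\geq0.
\end{equation}
Moreover $\nabla f=\psi'(r)|u|^{p-2}u\,(A-B)$ vanishes wherever $\mathcal E(u)$ does, and $f$ is locally Lipschitz on $U\setminus\Sigma$. So both assertions follow from
\begin{equation}\label{remainder}
\int_U\big(W|u|^p+\mathcal E(u)\big)\dv\leq p^p\int_UV|\nabla u|^p\dv.
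\end{equation}

Suppose first that $\supp u\subset U$. It suffices to show that $\sigma w\,\partial_rf$ is integrable, with nonpositive integral. If $\supp u\cap\Sigma=\emptyset$, this is \eqref{weak} for the Lipschitz function $f$. Otherwise we apply \eqref{weak} to $\psi(\max\{r,\e\})|u|^p$ and get
\[
\int_{\{r>\e\}}W|u|^p\dv+\int_U\sigma w\,\psi(\max\{r,\e\})\,\partial_r|u|^p\dv\leq0.
\]
As $\e\to0^+$, monotone convergence applies to the first integral and, by (b) and (c), dominated convergence applies to the second. The limiting integrands add up to $\sigma w\,\partial_rf$, as required.

For general $u$, the function $u_\e:=(|u|-\e)_+$ has compact support in $U$, and so satisfies \eqref{remainder}. Almost everywhere we have $|\nabla u_\e|\leq|\nabla u|$, $u_\e\to|u|$ and $\nabla u_\e\to\nabla|u|$, hence also $\mathcal E(u_\e)\to\mathcal E(|u|)=\mathcal E(u)$. Fatou's lemma now yields \eqref{remainder}.
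\end{proof}

\subsection{Function spaces and non-existence of extremal functions}

\begin{corollary}\label{spaces}
\begin{enumerate}[\rm(i)]
\item If Assumption \ref{ass} holds with $U=\Omega_\Sigma$, then \eqref{general} holds on $C_0^\infty(\Omega,\Sigma)$, and in particular on $C_0^\infty(\Omega_\Sigma)$. The latter space contains no extremal function.
\item If Assumption \ref{ass} holds with $U=\Omega$, then \eqref{general} holds on $C_0^\infty(\Omega)$. If $\Omega$ is noncompact, this space contains no extremal function.
\end{enumerate}
\end{corollary}

\begin{proof}
The inequalities are cases of Theorem \ref{main}. Let $u$ be extremal. By (a), it is enough to show that $f=0$.

In (i), $f$ extended by zero is continuous on $M$ and locally constant on $\{f>0\}$. Its positive level sets are therefore open and closed. They miss $\Sigma$, so they are empty.

In (ii) we may assume $k\geq2$, since $\Omega=\Omega_\Sigma$ for $k=1$. Then $\Omega_\Sigma$ is connected, so $f$ is constant on it. Finally, $f$ vanishes on the nonempty set $\Omega_\Sigma\setminus\supp u$.
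\end{proof}

Assumptions 1 and 3 of \cite{CKZ} each include our Assumption \ref{ass} with $U=\Omega_\Sigma$, and their Assumption 2 includes it with $U=\Omega$. Thus Corollary \ref{spaces} contains Theorems 3.1, 3.4, 4.1, 4.3 and 4.4 of \cite{CKZ}.

\section{Application: Sharp Hardy inequalities under curvature bounds}\label{sec-appl}

\subsection{Upper and lower curvature bounds}
We keep the notation of \S\ref{sec-comp}. The conditions on $\mathfrak A^\Bn$ below are imposed for all $\Bn\in\mathcal VS\Sigma$ if $k\geq2$, and only for the normals pointing into $\Omega$ if $k=1$.

\begin{theorem}\label{geometric}
Let $p>1$ and $\beta\in\mathbb R$, and suppose that $r<D$ on $\Omega$.
\begin{enumerate}[\rm(i)]
\item If $\beta>-k$ and the upper bounds of Lemma \ref{comparison}{\rm(i)} hold, then \eqref{curved} holds for every $u\in C_0^\infty(\Omega)$ that vanishes on $\Cut$.
\item If $\beta<-k$ and the lower bounds of Lemma \ref{comparison}{\rm(ii)} hold, then \eqref{curved} holds for every $u\in C_0^\infty(\Omega,\Sigma)$.
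\end{enumerate}
Neither class contains an extremal function. In both cases the constant is sharp, even on the smaller class $C_0^\infty(\Omega_\Sigma\setminus\Cut)$.
\end{theorem}

\begin{proof}
Put $\alpha:=\beta+k$, and define $\phi,\psi$ on $(0,D)$ by $\phi^{p-1}=\Bz^{-n}\Bs^{1-k}$ and $\psi=\Bs^\alpha$. Then $\sigma=\sgn\alpha$, and \eqref{general} becomes \eqref{curved}. Let $U:=\Omega\setminus\Cut$ in case (i), and $U:=\Omega_\Sigma$ in case (ii).

\smallskip
\emph{Step 1: the inequality.} By Theorem \ref{main}, it suffices to check Assumption \ref{ass}. Conditions (a) and (c) are clear. Since $w\dv=h\dd t\dd\Bn$, the function $w$ is integrable near each point of $\Sigma$, and it is continuous on $\Omega_\Sigma$. Given $0\leq v\in C_0^\infty(U)$, write $F:=v\circ\gamma_\Bn$. Then
\[
\int_U\sigma w\,\partial_rv\dv=\int_{\mathcal VS\Sigma}\int_0^{\ell(\Bn)}\sigma F'h\dd t\dd\Bn.
\]
Only the arcs $\gamma_\Bn((0,\ell(\Bn)))$ that meet $\Omega$ contribute. If $k=1$, such an arc avoids $\partial\Omega=\Sigma$, so $\Bn$ points into $\Omega$. Hence $\sigma h'\geq0$ on every contributing arc by Lemma \ref{comparison}, and integration by parts gives
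\begin{equation}\label{ray}
\int_0^\tau\sigma F'h\dd t\leq\sigma F(\tau)h(\tau)-\sigma F(0),\qquad 0<\tau<\ell(\Bn).
\end{equation}
In case (i), $\sigma=1$ and $F$ vanishes near $\ell(\Bn)$, because $\supp v$ is a compact subset of $\{r<D\}\setminus\Cut$. In case (ii), $\sigma=-1$ and $F(0)=0$. Either way, the right-hand side of \eqref{ray} is nonpositive for $\tau$ close to $\ell(\Bn)$. This proves (b).

\smallskip
\emph{Step 2: non-existence of extremal functions.} Suppose that $u$ is extremal, so that $f=\Bs(r)^\alpha|u|^p$ is locally constant on $U\setminus\Sigma$. In case (i), $f$ is continuous on $M$ and vanishes outside $U\setminus\Sigma$. Its positive level sets are open and closed and miss $\Sigma$, so $u=0$, a contradiction. In case (ii), $|u|$ attains its maximum at some $x\in\Omega_\Sigma$, and $|u|=a\,\Bs(r)^{-\alpha/p}$ near $x$ for some $a>0$. Then $|\nabla u|$ is a.e.\ bounded away from zero near $x$, which contradicts $\nabla u(x)=0$.

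\smallskip
\emph{Step 3: sharpness.} Fix $x_0\in\Sigma$, with $x_0\in\Omega$ if $k\geq2$. Take concentric balls $B'\Subset B$ about $x_0$ such that $B\cap\Cut=\emptyset$, and $B\subset\Omega$ if $k\geq2$. Choose cut-off functions $\chi\in C_0^\infty(B)$ and $\eta\in C_0^\infty((1,4))$ with values in $[0,1]$, equal to $1$ on $B'$ and on $[2,3]$, respectively. On $\Omega_\Sigma$ set
\[
\rho:=\Bs(r),\qquad \eta_j:=\eta\big(-j^{-1}\log\rho\big),\qquad u_j:=\rho^{-\alpha/p}\chi\eta_j.
\]
Since $B\cap\partial\Omega\subset\Sigma$, we have $u_j\in C_0^\infty(\Omega_\Sigma\setminus\Cut)$. Let $\|\cdot\|$ denote the $L^p$-norm for the measure on $\Omega_\Sigma$ given by
\[
\mathrm d\mu:=\Bc(r)\,\rho^{-k}\,\Bz(r)^{-n}\dv=h\dd(\log\Bs(t))\dd\Bn.
\]
The minimizing segments from $\Sigma$ to points of $B$ start from a relatively compact set of normals. There is also a nonempty open set of normals whose initial segments of some fixed length lie in $B'\cap\Omega$; for $k=1$, this is because at least one side of $\Sigma$ near $x_0$ lies in $\Omega$. As $h\to1$ locally uniformly, there is thus a constant $C$ such that, for large $j$,
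\begin{equation}\label{mass}
\mu(\supp u_j)\leq Cj,\qquad \|\chi\eta_j\|^p\geq\mu\big(B'\cap\{e^{-3j}\leq\rho\leq e^{-2j}\}\big)\geq j/C.
\end{equation}

For $u=u_j$, the integral on the right of \eqref{curved} is $\|\chi\eta_j\|^p$, and the one on the left is $\|Y_j\|^p$, where
\[
Y_j:=\frac{\rho^{1+\alpha/p}}{\Bc(r)}\nabla u_j=-\frac\alpha p\,\chi\eta_j\nabla r-\frac1j\,\chi\,\eta'\big(-j^{-1}\log\rho\big)\nabla r+\frac{\rho}{\Bc(r)}\,\eta_j\nabla\chi.
\]
The last two terms are uniformly $O(1/j)$, because $\rho\leq e^{-j}$ on $\supp u_j$. Minkowski's inequality and \eqref{mass} give $\|Y_j\|\leq\big(|\alpha|/p+O(1/j)\big)\|\chi\eta_j\|$. Letting $j\to\infty$ completes the proof.
\end{proof}

\subsection{Comparison with the original statements}

\emph{Lower bounds.} Theorem 6.1 of \cite{CKZ} assumes the bounds of Lemma \ref{comparison}(ii) for a pair $(\lambda,\kappa)$. It then takes $\Lambda\leq\lambda$ and $K\leq\min\{\kappa,0\}$, with $\Lambda<\lambda/4$ if $\lambda>0$. (The Ricci bound is printed there as $\Ric_M\geq\lambda$. We read it as $\Ric_M\geq(m-1)\lambda$, the normalization required by the comparison theorems used there. For $\lambda\leq0$ this also covers the literal reading.)

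These bounds trivially imply the ones for $(\Lambda,K)$. If $\Lambda\leq0$, take $D=\infty$. If $\Lambda>0$, take $D=\pi/(2\sqrt\Lambda)$; the Bonnet--Myers theorem gives $r\leq\pi/\sqrt\lambda<D$. In both cases $\Bz\geq\Bc>0$ on $[0,D)$. Hence Theorem \ref{geometric}(ii) contains both parts of that theorem. It does not need the restriction $p+\beta>-k$, the compactness of $\Sigma$, or the alternative $\Omega=M$ or $\partial\Omega=\Sigma$.

\smallskip
\emph{Upper bounds.} The hypotheses of Theorem 5.1 of \cite{CKZ} imply that $\Sigma$ is totally umbilical, $\sec_M\leq\Lambda\leq0$, $\tr\mathfrak A^\Bn\leq nK$ and $K\leq\sqrt{-\Lambda}$. So Lemma \ref{comparison}(i) applies, with $D=\infty$. If $\Omega\cap\Cut=\emptyset$, then Theorem \ref{geometric}(i) gives every conclusion of that theorem, and it needs neither umbilicity nor compactness.

The proof in \cite{CKZ} passes from the pointwise divergence inequality off $\Cut$ to the weak one, on the ground that $\Cut$ is a null set. This discards the term $\sigma F(\tau)h(\tau)$ of \eqref{ray} at the cut point, which has the wrong sign when $\sigma=1$. Whenever the weak inequality does hold in $\Omega$, Corollary \ref{spaces}(ii) and Step 3 apply and give the original statement. In general, however, that statement fails.

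\begin{example}\label{counter}
Fix $\xi\in C_0^\infty(\mathbb R)$ with $\xi=1$ near $0$.

(a) Let $M=\Omega=\mathbb R\times\mathbb S^1$ be the flat cylinder, let $\Sigma$ be a point, and take $\Lambda=K=0$ and $-2<\beta<-1$. All hypotheses of \cite[Theorem 5.1]{CKZ} hold. For $u(x,\theta)=\xi(x/L)$, the left-hand side of \eqref{curved} is $O(L^{\beta+1})$ and tends to zero as $L\to\infty$. The right-hand side stays bounded away from zero.

(b) Let $\Omega$ be bounded with $\partial\Omega=\Sigma$, and let $\beta>-1$ and $D=\infty$. For instance, take $\Lambda=K=0$ and the complement of a closed geodesic in a flat two-torus. For small $\e$, the function $u=1-\xi(r/\e)$ belongs to $C_0^\infty(\Omega)$. The left-hand side of \eqref{curved} is $O(\e^{\beta+1})$, while the right-hand side again stays bounded away from zero. So in this case, one of the two in which \cite[Theorem 5.1]{CKZ} asserts sharpness, no positive constant works on all of $C_0^\infty(\Omega)$.
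\end{example}

\end{document}
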